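\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Lattices related to roots of cubic congruences]{Lattices related to roots of cubic congruences: single moduli and prime moduli}
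\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Welsh proved that the affine lattices attached to roots of a cubic congruence equidistribute jointly with the corresponding ideals, on average over all moduli. We strengthen this for every monic irreducible cubic. The affine lattices and the roots themselves equidistribute jointly for almost every single modulus, with square-root cancellation in the Weyl sums. This also determines the distribution of the unlikely intersections with the Borel subgroup that Welsh left open. The underlying lattices equidistribute over prime moduli, with a power saving. In particular the points $(\mu+i)/p$, with $\mu$ a root modulo $p$, equidistribute on the modular surface.
\end{abstract}

\maketitle

\section{Introduction}

Fix a monic irreducible cubic $F\in\ZZ[X]$ with a root $\alpha$. Write $G=\SL(3,\RR)$, $\Gamma=\SL(3,\ZZ)$ and $a(t)=\diag(e^{-2t},e^t,e^t)$. Let $A$ be the positive diagonal subgroup, and let $P_0\cong\ASL(2,\RR)$ be the group of matrices in $G$ with first column $e_1$.

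Suppose for the moment that $\QQ(\alpha)$ is totally real with ring of integers $\ZZ[\alpha]$. Rescaled basis matrices $g_l$ of the narrow ideal classes then give closed orbits $\Gamma g_lA$. With $g_0$ the basis matrix of $\ZZ[\alpha]$, Welsh \cite{Welsh} identified the points of
\begin{equation}\label{eq:intersection}
\Gamma g_lAg_0^{-1}\cap\bigcup_{t\le T}\Gamma P_0a(t)
\end{equation}
with the primitive ideals of norm at most $e^{6T}$ in the given class. His main result \cite[Theorem 1.2]{Welsh} is that their coordinates in the closed orbit and in $\Gamma\backslash\Gamma P_0$ equidistribute jointly. The second coordinate is an affine lattice built from roots of $F$.

That theorem has no rate and requires an average over all moduli. It also does not see the roots modulo one. These are coordinates of the intersections with $\Gamma B$, where $B$ is the upper triangular group, whose study is posed as a problem in \cite{Welsh}. We treat all three points, with no assumption on the signature or on maximality. We then use a sieve to pass to prime moduli.

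\subsection{Background}

\subsubsection{Single moduli}
The model for \eqref{eq:intersection} is the multidimensional Farey sequence \cite{Marklof}, for which effective results of the same kind are known \cite{HK}. Farey points with a single denominator also equidistribute \cite{EMSS}, since there are enough of them to form a Hecke orbit. A cubic has only $O(m^\eps)$ roots modulo $m$, and often just one, so here some moduli must be excluded.

Hooley \cite{Hooley} proved that the fractions $\mu/m$ equidistribute. Kowalski and Soundararajan \cite[Theorem 2.1]{KS} proved that the points $(\mu/m,\mu^2/m)$ do so for almost every $m$ that admits a root. Their arguments rest on the Chinese remainder theorem, which alone cannot give the same for the lattices: for $X^2+1$, every point $(\mu+i)/m$ is equivalent to $i$.

\subsubsection{Prime moduli}
Roots of quadratic congruences to prime moduli were treated by Duke, Friedlander and Iwaniec \cite{DFI95} and T\'oth \cite{Toth}. In the cubic case, short vectors in our lattices correspond to large prime factors of a binary cubic form. The closest bilinear estimates are therefore those of Heath-Brown \cite{HB} and Lachand \cite{Lachand}. Heath-Brown's estimate omits the range where the two factors have equal size, and we need this range to save a power.

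We reduce the bilinear sums to a large sieve inequality on the projective line over $\QQ(\alpha)$. Over $\QQ$ the optimal inequality is due to Young \cite{Young}. We prove a weaker one over our field, by the divisor switching used in \cite{CIS,Young}, in the form of the $\delta$-symbol of \cite{DFI93}. To reach equal sizes we amplify with Hecke operators as in \cite{IS}. Amplification serves a similar purpose in \cite{DFI97}.

\subsection{Results}

Let $K=\QQ(\alpha)$, with ring of integers $\OO$, and put $R=\ZZ[\alpha]$ and $V=K\otimes\RR$. A nonzero ideal $I$ of $R$ is \emph{primitive} if it lies in no $pR$ with $p$ prime. It then has a $\ZZ$-basis
\begin{equation}\label{eq:basis}
\alpha^2+b\alpha+\lambda,\qquad m_1\alpha+\lambda',\qquad d,
\end{equation}
with $m_1,d\ge1$ and $0\le b<m_1$. Its norm is $N(I)=[R:I]=m_1d$. We write $d=d(I)$ and call $(m_1,b)$ the \emph{type} of $I$; it records the order $\ZZ+I$. The ideals of type $(1,0)$ are the ideals $(m,\alpha-\mu)$ with $F(\mu)\equiv0\bmod m$. For these, $d=m$, $\lambda=-\mu^2$ and $\lambda'=-\mu$.

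Identify $L=\ZZ\alpha+\ZZ$ with $\ZZ^2$, and set
\[
\Lambda_I=I\cap L,\qquad \Delta_I=\{x\in L:\alpha^2+x\in I\}.
\]
After scaling to covolume one, these are points of
\[
\mathcal Y=\SL(2,\ZZ)\backslash\SL(2,\RR)\quad\text{and}\quad \mathcal X=\ASL(2,\ZZ)\backslash\ASL(2,\RR).
\]
We evaluate functions on these spaces at arbitrary lattices by scaling. A \emph{test function} is a smooth function that is constant outside a compact set. Means are taken with respect to Haar measure.

Let $\mathcal T$ be the compact group of pairs (fractional $\OO$-ideal, element of $V^\times/\RR_{>0}$), modulo the pairs $(\xi\OO,\xi^{-1})$ with $\xi\in K^\times$. Let $[I]$ be the class of $(I\OO,1)$. The characters $\chi$ of $\mathcal T$ are Hecke characters, and we write $\chi(I)=\chi([I])$. In the setting of \cite{Welsh}, $\mathcal T$ is the union of the closed orbits, and $([I],\Delta_I)$ is the pair of coordinates of a point of \eqref{eq:intersection}.

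Below, $\delta$ denotes a positive absolute constant. Implied constants may depend on $F$, $f$, $\chi$, $y$ and $\eps$. Our first statement is Welsh's theorem with a rate. Its proof is standard, and a uniform version of it is an input to the two main theorems.

\begin{theorem}\label{thm:all}
For every character $\chi$ of $\mathcal T$ and every test function $f$ of mean zero on $\mathcal X$,
\[
\sum_{\substack{I\ \mathrm{primitive}\\ N(I)\le X}}\chi(I)f(\Delta_I)\ll X^{1-\delta}.
\]
\end{theorem}

For $y\in R$, put $E_y(I)=e(k/d(I))$ if $y\equiv k\bmod I$ for some $k\in\ZZ$, and $E_y(I)=0$ otherwise. Here $e(x)=e^{2\pi ix}$. For instance, $E_{h_1\alpha+h_2\alpha^2}$ takes the value $e((h_1\mu+h_2\mu^2)/m)$ at $(m,\alpha-\mu)$. Let $\varrho$ be the density of primes modulo which $F$ has no root. It is $2/3$ if $K$ is Galois and $1/3$ otherwise.

\begin{theorem}\label{thm:single}
Let $\mathcal I$ be the set of all primitive ideals, or of those of one type, and let $r(n)$ count its members of norm $n$. Let $\chi$ be a character of $\mathcal T$ and $f$ a test function on $\mathcal X$. Suppose that $y\in R\setminus\ZZ$, or that $y=0$ and $f$ has mean zero. Then
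\begin{equation}\label{eq:single}
\sum_{\substack{n\le X\\ r(n)>0}}\frac1{r(n)}\Bigl|\sum_{\substack{I\in\mathcal I\\ N(I)=n}}\chi(I)f(\Delta_I)E_y(I)\Bigr|^2\ll\frac{X}{(\log X)^{\varrho}}.
\end{equation}
\end{theorem}

For nonempty $\mathcal I$, the right side has the order of the number of terms in the outer sum. So the inner sums have size $O(\sqrt{r(n)})$ on average, with no logarithmic loss.

\begin{corollary}\label{cor:single}
Let $\mathcal I\ne\emptyset$ be the set of primitive ideals of one type.
\begin{enumerate}
\item The number of $I\in\mathcal I$ with $N(I)\le X$ is asymptotic to a positive multiple of $X$. Ordered by norm, the triples $([I],\Delta_I,(\lambda/d,\lambda'/d))$ equidistribute in $\mathcal T\times\mathcal X\times\TT^2$.
\item As $n\to\infty$ in a subset of relative density one of $\{n:r(n)>0\}$, the $r(n)$ pairs $(\Delta_I,(\lambda/d,\lambda'/d))$ with $N(I)=n$ equidistribute in $\mathcal X\times\TT^2$.
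\end{enumerate}
\end{corollary}

The unipotent coordinates of the intersection with $\Gamma B$ are $(b/m_1,\lambda/d,\lambda'/d)$. By part (1), these points do \emph{not} equidistribute in the Heisenberg nilmanifold. They equidistribute on each of the two-dimensional tori given by the types, independently of Welsh's two coordinates. Part (2) concerns \eqref{eq:intersection} with a single value of $t$, taken over all the classes.

\begin{theorem}\label{thm:primes}
For every character $\chi$ of $\mathcal T$ and every test function $f$ of mean zero on $\mathcal Y$,
\[
\sum_{p\le X}\ \sum_{\substack{\mu\bmod p\\ F(\mu)\equiv0\bmod p}}\chi(\fp)f(\Lambda_\fp)\ll X^{1-\delta},\qquad \fp=(p,\alpha-\mu).
\]
\end{theorem}

Hecke's prime ideal theorem deals with constant $f$. Hence the pairs $([\fp],\Lambda_\fp)$ equidistribute in $\mathcal T\times\mathcal Y$, and the points $(\mu+i)/p$ equidistribute on the modular surface. For example, if $0<c\le1$, the congruence $s\mu+t\equiv0\bmod p$ has a solution with $0<s^2+t^2\le cp$ for a proportion $3c/\pi$ of the pairs $(p,\mu)$.

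One would like theorem \ref{thm:primes} with $\Delta_\fp$ in place of $\Lambda_\fp$. We do not prove this. Our amplifier needs an expansion in Hecke eigenfunctions, which the fibres of $\mathcal X\to\mathcal Y$ do not provide.

\section{Proof of theorem \ref{thm:all}}

\subsection{Ideals as lattice points}

Let $\lc(x)$ be the coefficient of $\alpha^2$ in $x\in V$. The form $\lc(xx')$ is unimodular on $R$. So a fractional $R$-ideal $I$ lies in $R$ exactly when $\lc(I)\subset\ZZ$, and is a primitive ideal exactly when $\lc(I)=\ZZ$.

The fractional $R$-ideals, invertible or not, fall into finitely many classes under $K^\times$. The map $I\mapsto I\OO$ has bounded fibres, so $R$ has $O(n^\eps)$ ideals of norm $n$. In particular, a nonzero $x\in R$ lies in $O(|N(x)|^\eps)$ ideals.

For a lattice $\Lambda\subset\RR^2$, let $\hgt(\Lambda)$ be its covolume divided by the squared length of a shortest nonzero vector. Counting the possible short vectors, and then the ideals that contain them, gives
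\begin{equation}\label{eq:cusp}
\#\{I\text{ primitive}:N(I)\le X,\ \hgt(\Lambda_I)>H\}\ll X^{1+\eps}/H\qquad(H\ge1).
\end{equation}

Fix a class representative $\fa$, with a $\ZZ$-basis written as a column $\beta$. For $\xi\in V$, define the matrix $C(\xi)$ by $\xi\beta=C(\xi)(\alpha^2,\alpha,1)^{\mathsf T}$. We order $\beta$ so that $\det C(1)>0$. The first column $v(\xi)$ of $C(\xi)$ defines a linear isomorphism $V\to\RR^3$. Moreover $\xi\fa$ is a primitive ideal exactly when $v(\xi)$ is a primitive integer vector.

For $g\in G$, define $\xi(g)$, $M(g)$ and $m(g)$ by
\[
v(\xi(g))=g^{-1}e_1,\qquad M(g)=gC(\xi(g)),\qquad m(g)=\det M(g).
\]
The first column of $M(g)$ is $e_1$. The entries of $M(g)$ are integer polynomials in those of $g$. Where $m=e^{6t}>0$, put
\[
\pi(g)=M(g)\diag(1,m^{-1/2},m^{-1/2})\in P_0,\qquad \xi_1(g)=\xi/N(\xi)^{1/3}.
\]
Thus $\xi_1$ lies in the norm-one group $V^1$, and
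\begin{equation}\label{eq:coords}
g=\pi\,a(t)\,g_\fa(\xi_1),\qquad g_\fa(\xi_1)=(\det C(1))^{1/3}C(\xi_1)^{-1}.
\end{equation}
These are smooth coordinates on the set $m>0$. Since $P_0\backslash G\cong\RR^3\setminus\{0\}$, Haar measure is a constant multiple of $d\pi\,dm\,d\xi_1$.

Let $\mathcal D\subset V^1$ be a relatively compact fundamental domain, with piecewise smooth boundary, for the norm-one units preserving $\fa$. Let $\mathcal F\subset P_0$ be the standard fundamental domain for $\ASL(2,\ZZ)$. Every primitive ideal $I$ in the class of $\fa$ equals $\xi(\gamma)\fa$ for exactly one $\gamma=\gamma_I\in\Gamma$ with $m(\gamma)>0$, $\xi_1(\gamma)\in\mathcal D$ and $\pi(\gamma)\in\mathcal F$. The rows of $M(\gamma)$ are a basis of $I$. Hence $m(\gamma)=N(I)$, and $\pi(\gamma)$ represents $\Delta_I$.

\subsection{Counting with congruence conditions}

\begin{proposition}\label{prop:count}
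Let $\phi$ be a function on $V^1\times P_0\times\SL(3,\ZZ/q)$. Suppose that it is bounded by $1$, and is $1$-Lipschitz in the first two variables for left-invariant metrics. Summing over the primitive ideals in the class of $\fa$, we have
\[
\sum_{N(I)\le X}\phi(\xi_1(\gamma_I),\pi(\gamma_I),\gamma_I)=c_\fa X\,\EE\phi+O(q^8X^{1-\delta}).
\]
Here $c_\fa>0$, and $\EE$ is the mean over $\mathcal D\times\mathcal F\times\SL(3,\ZZ/q)$.
\end{proposition}

\begin{proof}
We count by mixing, as in \cite{DRS,EM,GN}. There are a constant $0<\kappa<1$ and a Sobolev norm $\mathcal S$ with the following property \cite{Oh}. In every unitary representation of $G$ without invariant vectors, smooth vectors satisfy
\[
|\langle gv_1,v_2\rangle|\ll\|g\|^{-\kappa}\mathcal S(v_1)\mathcal S(v_2).
\]
Also, the ball $\|g\|\le Y$ has volume $O(Y^6)$. We give $\Gamma\backslash G$ volume one.

Let $\omega$ be a smooth symmetric probability density supported in the $\eta$-neighbourhood of $1\in G$, with derivatives bounded by powers of $1/\eta$. Periodize $\omega$ and its translate by $\gamma_0\in\Gamma$ over the principal congruence subgroup of level $q$. Integrate their matrix coefficient against a bounded function $\Psi$ supported in $\|g\|\le Y$, and unfold. This gives
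\begin{equation}\label{eq:mixing}
\sum_{\gamma\equiv\gamma_0\,(q)}(\omega*\Psi*\omega)(\gamma)=\frac{\int_G\Psi}{|\SL(3,\ZZ/q)|}+O(\eta^{-c}Y^{6-\kappa}),
\end{equation}
uniformly in $q$. Here and below, $c$ denotes an absolute constant.

We may assume that $\phi$ is real. Let $\Psi(g)$ equal $\phi(\xi_1,\pi,\gamma_0)$ when $\xi_1\in\mathcal D$, $1\le m\le X$, $\pi\in\mathcal F$ and $\hgt(\pi)\le H$, and let it vanish otherwise. By \eqref{eq:coords}, its support lies in $\|g\|\ll HX^{1/6}$.

We claim that on this support, replacing $g$ by $u_1gu_2$, with $u_1,u_2$ within $\eta$ of $1$, changes $(\pi,t,\xi_1)$ by $O(\eta H^c)$. To see this, write $\pi^{-1}u_1\pi=\pi'a(t')n$, where $n$ differs from $1$ only in the positions $(2,1)$ and $(3,1)$. All three factors are within $O(\eta H^c)$ of $1$. Since $t\ge0$, the element $n'=a(-t)na(t)$ is just as small. Hence $n'g_\fa(\xi_1)u_2$ has coordinates $(\pi'',t'',\xi_1')$ within $O(\eta H^c)$ of $(1,0,\xi_1)$. Finally, conjugation by $a(t)$ does not expand $P_0$, so we may move $\pi''$ to the left of $a(t)$. This proves the claim.

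Let $\Psi_+$ and $\Psi_-$ be the supremum and infimum of $\Psi(u_1gu_2)$ over these $u_1,u_2$. Then
\[
\omega*\Psi_-*\omega\le\Psi\le\omega*\Psi_+*\omega,\qquad\int_G(\Psi_+-\Psi_-)\ll\eta H^cX.
\]
Apply \eqref{eq:mixing} to $\Psi_\pm$, sum over the at most $q^8$ classes $\gamma_0$, and restore the cusp by \eqref{eq:cusp}. The total error is
\[
\ll X^{1+\eps}H^{-1}+\eta H^cX+q^8\eta^{-c}H^6X^{1-\kappa/6}.
\]
Take $\eta=H^{-c-1}$, and let $H$ be a small power of $X$.
\end{proof}

On the class of $\fa$, the value $\chi(I)$ is a smooth function of $\xi_1$. Theorem \ref{thm:all} follows by taking $q=1$ and summing over the classes.

\section{Proof of theorem \ref{thm:single}}

As in Hooley's method, we split off a small part of the modulus and average over the rest. Call a prime \emph{regular} if it divides neither $\disc F$ nor, when $y\ne0$, the discriminant of the minimal polynomial of $y$. That polynomial is cubic. Let $\rho(n)$ be the number of roots of $F$ modulo $n$.

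Let $T_n$ denote summation over the sublattices with cyclic quotient of order $n$. We have $T_{p^2}=T_p^2-p-1$. On functions of mean zero in $L^2(\mathcal Y)$, we have $\|T_p\|\le2p^{3/4}$ (see \cite{Kim} for a stronger bound).

\subsection{Correlations at one modulus}

Fix a primitive ideal $I_0$ of norm $n_0$, and a product $n_1$ of distinct regular primes not dividing $n_0$. Put $q_0=n_0n_1$. An ideal $I_1$ of norm $n_1$ has $R/I_1=\ZZ/n_1$, and we write $y(I_1)$ for the image of $y$. For primitive $I_2$ of norm prime to $q_0$, set
\[
\Sigma(I_2)=\sum_{N(I_1)=n_1}\chi(I_1)f(\Delta_{I_0I_1I_2})\,
e\Bigl(\frac{y(I_1)\,\overline{d(I_0)N(I_2)}}{n_1}\Bigr),
\]
where the bar denotes inversion modulo $n_1$.

Let $\gamma=\gamma_{I_2}$, and let $k=M(\gamma)\bmod q_0$, an invertible affine map. If $J$ is an ideal whose norm divides $q_0$, then $JI_2=J\cap I_2$. Hence $\Delta_{JI_2}$ is homothetic to $\Delta(J,k)\pi(\gamma)$, where
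\[
\Delta(J,k)=\{x\in\ZZ^2:(1,x)k\in J/q_0R\}.
\]
So $\Sigma$ is a function of $\pi(\gamma)$ and $\gamma\bmod q_0$. Its size and Lipschitz constant are $O(\rho(n_1))$.

Now let $\gamma$ be uniformly random modulo $q$, as in proposition \ref{prop:count}. Its components at different primes are independent. The law of $M(\gamma)$ is invariant under left multiplication by $\ASL(2,\ZZ/q)$. At a regular prime $p$, the element $\xi(\gamma)$ is uniform among the nonzero elements of a free $R/pR$-module of rank one. Therefore
\begin{equation}\label{eq:density}
\mathrm{Prob}(p\mid m(\gamma))=\rho(p)/p+O(p^{-2}).
\end{equation}
Given $p\nmid m(\gamma)$, the value $m(\gamma)$ is uniform in $\FF_p^\times$, since the norm is surjective on units.

\begin{lemma}\label{lem:variance}
Conditionally on $(m(\gamma),q_0)=1$, we have
\[
\EE|\Sigma|^2\ll\rho(n_1)\prod_{p\mid n_1}(1+2p^{-1/3}).
\]
\end{lemma}

\begin{proof}
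Consider the term of $|\Sigma|^2$ given by $I_1$ and $I_1'$. Let $D$ be the product of the primes at which these ideals differ. Since $\rho(p)\le3$, it suffices to show that this term has mean $O(D^{-1/3})$.

Write $I_0I_1=J\fd_1$ and $I_0I_1'=J\fd_2$, with $N(\fd_j)=D$. Put $\Delta=\Delta(J,k)\pi$ and $\Delta_j=\Delta(J\fd_j,k)\pi$, and let $\Lambda$ and $\Lambda_j$ be the underlying lattices. At each $p\mid D$, the ideals $\fd_1$ and $\fd_2$ cut out two non-parallel affine lines in $\FF_p^2$. The group $\ASL(2,\FF_p)$ is transitive on ordered pairs of such lines. So the following description holds, whatever the value of $\det k$:
\begin{itemize}
\item $\Delta$ is Haar distributed, and so are $\Delta_1$ and $\Delta_2$;
\item $(\Lambda_1,\Lambda_2)$ is a uniformly random pair of sublattices of index $D$ with $\Lambda_1+\Lambda_2=\Lambda$;
\item $\Delta_1$ and $\Delta_2$ are independent uniformly random cosets of $\Lambda_1$ and $\Lambda_2$ in $\Delta$.
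\end{itemize}

Suppose that $y\notin\ZZ$. Then $y(I_1)-y(I_1')$ is divisible by $n_1/D$, and it is prime to $D$ by regularity. The exponential factor depends only on $\det k$. Its mean is a normalized Ramanujan sum, of absolute value $\prod_{p\mid D}(p-1)^{-1}$. This settles the first case.

Suppose that $y=0$. We must bound $\EE[A_1\overline{A_2}]$, where $A_j$ is the average of $f$ over the $D$ cosets of $\Lambda_j$ in $\Delta$. Expand $f$ along the fibre:
\[
f(\Lambda_j+w)=f_0(\Lambda_j)+\sum_{0\ne\zeta\in\Lambda_j^*}\hat f(\Lambda_j,\zeta)e(\zeta\cdot w).
\]
The average $A_j$ keeps only $f_0$ and the terms with $\zeta\in\Lambda^*$. Given $\Lambda_j$, the lattice $\Lambda^*$ is a uniformly random sublattice of index $D$ in $\Lambda_j^*$. If $\zeta$ is $c$ times a primitive vector, it lies in $\Lambda^*$ with probability at most $c/D$. Since $f-f_0$ is smooth and compactly supported, Parseval's identity gives
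\[
\EE|A_j-f_0(\Lambda_j)|^2\ll D^{-1}.
\]
Finally, $D\Lambda_2$ is a uniformly random sublattice of $\Lambda_1$ with cyclic quotient of order $D^2$, and $f_0$ has mean zero. The bound for $T_{D^2}$ gives $\EE[f_0(\Lambda_1)\overline{f_0(\Lambda_2)}]\ll D^{-1/2+\eps}$.
\end{proof}

\subsection{Summing over the moduli}

Let $Z$ be a small power of $X$. We factor $n=n_0n_1n_2$ in the manner of Shiu \cite{Shiu}. The part $n_1n_2$ is the product of the regular primes dividing $n$ exactly once. Listing these in increasing order, we let $n_1$ be the longest initial product that is at most $Z$.

Put $z=Z^{1/2}$ if $n_1\le Z^{1/2}$. Otherwise let $z$ be the largest prime factor of $n_1$. In both cases $n_2$ has no prime factor $p\le z$. There are $O(Y^{1/2+\eps})$ possible values $n_0\le Y$. So the terms with $n_0>Z$ contribute $O(X^{1+\eps}Z^{-1/2})$ to \eqref{eq:single}, and we discard them.

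An ideal of norm $n$ factors accordingly as $I=I_0I_1I_2$, and has the same type as $I_0$. Thus $r(n)=r(n_0)\rho(n_1)\rho(n_2)$. Also $d(I)=d(I_0)n_1n_2$. By the Chinese remainder theorem, $E_y(I)$ is the exponential in $\Sigma(I_2)$ times a bounded factor that does not depend on the choice of $I_1$. Applying Cauchy's inequality in $(I_0,I_2)$, we bound the remaining part of \eqref{eq:single} by
\begin{equation}\label{eq:afterCS}
\sum_{N(I_0)\le Z}\ \sum_{\substack{n_1\le Z\\ \rho(n_1)>0}}\frac1{\rho(n_1)}\sum_{I_2}|\Sigma(I_2)|^2.
\end{equation}
By positivity, $I_2$ may run over all primitive ideals of norm at most $X/q_0$ whose norm is prime to $q_0$ and to every $p\le z$.

Majorize the condition at the regular primes $p\le z$, $p\nmid q_0$, by a Selberg sieve of level $Z^2$. Apply proposition \ref{prop:count} to each resulting term, with modulus at most $Z^4$. In the main term, the sieve conditions are independent of $\Sigma$. We have $\prod_{p\le z,\,p\ \mathrm{regular}}(1-\rho(p)/p)\asymp1/\log z$, so \eqref{eq:density} and lemma \ref{lem:variance} give
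\[
\frac1{\rho(n_1)}\sum_{I_2}|\Sigma(I_2)|^2\ll\frac{X}{q_0\log z}\prod_{p\mid q_0}\Bigl(1+\frac4p\Bigr)\prod_{p\mid n_1}(1+2p^{-1/3})+Z^cX^{1-\delta}.
\]
If $Z$ is a small enough power of $X$, the last term is negligible in \eqref{eq:afterCS}. The sum over $I_0$ of the first term converges. We are left with
\[
X\sum_{n_1\le Z}\frac{h(n_1)}{n_1\log z}.
\]
Here $h$ is multiplicative and supported on squarefree numbers, with $h(p)=0$ if $\rho(p)=0$ and $h(p)\le1+O(p^{-1/3})$ otherwise.

By Chebotarev's theorem, the sums over $n$ with all prime factors at most $w$ satisfy
\[
\sum\frac{h(n)}n\ll(\log w)^{1-\varrho},\qquad\sum\frac{h(n)\log n}n\ll(\log w)^{2-\varrho}.
\]
The first bound shows that the terms with $n_1\le Z^{1/2}$ contribute $O(X(\log Z)^{-\varrho})$. For the others, insert the factor $2\log n_1/\log Z\ge1$. Those with $w^{1/2}<z\le w$ then contribute $O(X(\log w)^{1-\varrho}/\log Z)$. Summing over $w=Z^{2^{-j}}\ge2$ gives $O(X(\log Z)^{-\varrho})$ again. This proves theorem \ref{thm:single}.

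\subsection{Proof of corollary \ref{cor:single}}

On ideals of type $(m_1,b)$, we have
\[
e\bigl((h_1\lambda+h_2\lambda')/d\bigr)=E_y(I),\qquad y=-h_1(\alpha^2+b\alpha)-h_2m_1\alpha.
\]
This $y$ is not in $\ZZ$ unless $h_1=h_2=0$. Let $S(n)$ be the inner sum in \eqref{eq:single}.

Comparing Euler factors, $\sum_{I\in\mathcal I}\chi(I)N(I)^{-s}$ is $L(s,\chi)$ times a Dirichlet series that converges absolutely for $\operatorname{Re}s>1/2$. When $\chi=1$, the second factor is positive at $s=1$. By Hecke's equidistribution theorem for ideals, this gives the count in (1) and the equidistribution of $[I]$. For the remaining Weyl sums, Cauchy's inequality and \eqref{eq:single} give
\[
\sum_{n\le X}|S(n)|\ll X(\log X)^{-\varrho/2}.
\]
This proves (1).

By the theorems of Wirsing \cite{Wirsing} and Chebotarev, the number of $n\le X$ with $r(n)>0$ has order $X(\log X)^{-\varrho}$. The sum of $1/r(n)$ over these $n$ has smaller order, because $\rho(p)=3$ for a positive density of primes. By Cauchy's inequality and \eqref{eq:single}, the average of $|S(n)|/r(n)$ tends to zero. A diagonal argument over a countable dense family of test functions proves (2).

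\section{Proof of theorem \ref{thm:primes}}

In this section all ideals are ideals of $\OO$, and $\Lambda_I=I\cap L$. Call $I$ \emph{good} if $N(I)$ is squarefree and prime to $\disc F$. A good ideal is $(n,\alpha-\mu)$ for a root $\mu$ modulo $n=N(I)$. It is generated by the lattice $\Lambda_I=\ZZ n+\ZZ(\alpha-\mu)$.

\subsection{A large sieve on the projective line}

Let $\psi(\fb)=|\PP^1(\OO/\fb)|=N(\fb)\prod_{\fp\mid\fb}(1+N(\fp)^{-1})$. Give $\PP^1(\OO/\fb)$ the uniform probability measure. Let $\mathcal H_\fb$ be the space of functions on it that are orthogonal to all functions factoring through a proper divisor of $\fb$. Then $L^2(\PP^1(\OO/\fb))=\bigoplus_{\fd\mid\fb}\mathcal H_\fd$. The reproducing kernels $\mathcal K_\fb$ of these spaces satisfy $|\mathcal K_\fb|\le\psi(\fb)$ and
\begin{equation}\label{eq:kernel}
\sum_{\fb\mid\fd}\mathcal K_\fb(x,x')=\psi(\fd)\,1_{x\equiv x'\bmod\fd}.
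\end{equation}

Fix an ideal $\fa$ and a constant $c_0$. Let $\mathcal E$ be a set of pairs $x=(x_1,x_2)$ with $x_1\OO+x_2\OO=\fa$, representing distinct points of $\PP^1(K)$. Suppose that
\begin{equation}\label{eq:size}
c_0^{-1}\le\max(|x_1|_v/S_1,\ |x_2|_v/S_2)\le c_0
\end{equation}
for every complex embedding $v$ of $K$, real or not. Put $W=(S_1S_2)^3$. For $u:\mathcal E\to\mathbb C$, define
\[
\mathcal Q_\fb(u)=\sum_{x,x'}u(x)\overline{u(x')}\,\mathcal K_\fb(x,x').
\]
This is the sum of $|\sum_xu(x)\phi(x)|^2$ over an orthonormal basis of functions $\phi\in\mathcal H_\fb$.

\begin{lemma}\label{lem:sieve}
Let $W,Y\ge1$. Then $\sum_{N(\fb)\le Y}\mathcal Q_\fb(u)\ll(WY)^\eps\,\mathcal C\,\|u\|_2^2$, where we may always take
\[
\mathcal C=Y^2+Y|\mathcal E|.
\]
If $S_1,S_2\ge W^{1/12}$, we may also take
\[
\mathcal C=Y^2+W+YW^{119/120}.
\]
\end{lemma}

\begin{proof}
Put $\fn=(x_1x_2'-x_2x_1')\fa^{-2}$, so that $x\equiv x'\bmod\fd$ exactly when $\fd\mid\fn$. Its norm is
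\[
t(x,x')=|N(x_1x_2'-x_2x_1')|/N(\fa)^2\ll W,
\]
and this formula extends $t$ to real points. By M\"obius inversion of \eqref{eq:kernel} and the divisor bound, $\sum_{N(\fb)\le Y}|\mathcal K_\fb(x,x')|$ is $O(Y^2)$ on the diagonal and $O(Y(WY)^\eps)$ off it. This gives the first bound.

For the second bound, put $D=W^{1/120}$ and $Q=\max(Y,W/D)$.

\emph{Small moduli.} In a $\ZZ$-basis of $\fa$, divide $\fa^2$ into boxes $\mathcal B$ in which each coordinate of $x_i$ runs over $\lceil S_iD^{-4}\rceil\ge D^6$ consecutive integers. Each box has the same number $W_0$ of points. Let $u_{\mathcal B}$ be the restriction of $u$ to $\mathcal B$. We claim that, for any fixed $c_1$,
\begin{equation}\label{eq:box}
\sum_{N(\fb)\le c_1D}\mathcal Q_\fb(u_{\mathcal B})\ll W_0\|u_{\mathcal B}\|_2^2.
\end{equation}

The orthonormal bases in question contain $O(D^2)$ functions in all, each of size $O(D^{1/2+\eps})$. Extend $\phi\in\mathcal H_\fb$ by zero to the pairs that are not primitive modulo $\fb$. A product $\phi\overline{\phi'}$ then has a period $O(D^2)$ in each coordinate. Its mean is zero if $\phi\ne\phi'$, and at most one if $\phi=\phi'$. So the Gram matrix on $\mathcal B$ is a diagonal matrix with entries at most $W_0$, plus a matrix with entries $O(W_0D^{-3+\eps})$. Its norm is $O(W_0)$, which proves \eqref{eq:box}.

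There are $O(W/W_0)$ boxes meeting $\mathcal E$. By Cauchy's inequality, the moduli with $N(\fb)\le c_1D$ therefore contribute $O(W\|u\|_2^2)$.

\emph{Switching divisors.} Choose a smooth $w\ge0$, compactly supported in $(0,\infty)$, with $w=1$ on $[1/8,8]$ and $w(z)=w(1/z)$. Define
\[
h_\fb(z)=\sum_{\fd:\ \fb\mid\fd}\frac{w(z/N(\fd))}{\psi(\fd)}\qquad(z\ge0).
\]
Then $h_\fb$ and $h_\fb'$ are $O(1)$, and $h_\fb(0)=0$. Also $h_\fb(Q)\gg Q^{-\eps}/N(\fb)$ when $N(\fb)\le Q$.

For $x\ne x'$, the involution $\fd\mapsto\fn/\fd$ shows that
\[
\sum_{\fd\mid\fn}w(Q/N(\fd))=\sum_{\fd\mid\fn}w\bigl(t/(QN(\fd))\bigr).
\]
By \eqref{eq:kernel}, it follows that
\[
\sum_\fb\bigl(h_\fb(Q)-h_\fb(t/Q)\bigr)\mathcal K_\fb(x,x')=c_Q1_{x=x'},\qquad c_Q=\sum_\fd w(Q/N(\fd))\ll Q.
\]
Since $t/Q\ll D$, we can choose $c_1$ so that $h_\fb(t/Q)=0$ whenever $N(\fb)>c_1D$. Writing $k_\fb(z)=h_\fb(z)-h_\fb(Q)$, we obtain
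\begin{equation}\label{eq:switch}
\sum_{N(\fb)>c_1D}h_\fb(Q)\mathcal Q_\fb(u)=c_Q\|u\|_2^2+\sum_{N(\fb)\le c_1D}\sum_{x,x'}u(x)\overline{u(x')}\,\mathcal K_\fb(x,x')k_\fb(t/Q).
\end{equation}

The two main terms in $k_\fb$ cancel. Indeed,
\[
\sum_{\fd:\ \fb\mid\fd}\frac{1}{\psi(\fd)N(\fd)^{s}}=\frac{\zeta_K(1+s)}{\psi(\fb)N(\fb)^s}\prod_{\fp\nmid\fb}\Bigl(1-\frac{N(\fp)^{-1-s}}{N(\fp)+1}\Bigr),
\]
and the product converges absolutely for $\operatorname{Re}s>-1$. Apply Mellin inversion and move the contour to $\operatorname{Re}s=-1+\eps$. This shows that $h_\fb(z)$ is a constant plus $O(z^{-1+\eps})$, uniformly in $\fb$. As $Q\ge D$, we conclude that
\[
k_\fb(z)\ll(1+z)^{-1+\eps}\qquad(0\le z\ll D).
\]

\emph{The switched sum.} Choose a point $x_{\mathcal B}\in\mathcal E$ in each box meeting $\mathcal E$. On a pair of boxes, $t/Q$ varies by $O(D^{-3})$. Replacing $t$ by $t(x_{\mathcal B},x_{\mathcal B'})$ in \eqref{eq:switch} therefore costs
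\[
\ll D^{-3}\cdot D^2\cdot W\|u\|_2^2\le Q\|u\|_2^2.
\]
Put $\kappa(\mathcal B,\mathcal B')=(1+t(x_{\mathcal B},x_{\mathcal B'})/Q)^{-1+\eps}$. Since each $\mathcal K_\fb$ is positive semidefinite, the last sum in \eqref{eq:switch} is now
\[
\ll\sum_{\mathcal B,\mathcal B'}\kappa(\mathcal B,\mathcal B')\sum_{N(\fb)\le c_1D}\mathcal Q_\fb(u_{\mathcal B})^{1/2}\mathcal Q_\fb(u_{\mathcal B'})^{1/2}
\ll W_0\|u\|_2^2\max_{\mathcal B}\sum_{\mathcal B'}\kappa(\mathcal B,\mathcal B'),
\]
by \eqref{eq:box}. The lower bound in \eqref{eq:size} gives
\[
W_0\sum_{\mathcal B'}\kappa(\mathcal B,\mathcal B')\ll\int_{|x_i'|_v\ll S_i}\Bigl(\frac{Q}{t(x_{\mathcal B},x')}\Bigr)^{1-\eps}dx'\ll W(Q/W)^{1-\eps}\le QW^\eps.
\]
So \eqref{eq:switch} is $O(QW^\eps\|u\|_2^2)$. Every term on its left side is nonnegative. By the lower bound for $h_\fb(Q)$, the moduli with $c_1D<N(\fb)\le Y$ contribute $O((WY)^\eps YQ\|u\|_2^2)$, as required.
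\end{proof}

\subsection{Bilinear sums}

\begin{proposition}\label{prop:bilinear}
Let $\eta>0$ and $X_1\ge X_2\ge X_1^\eta$. Let $a_I$ and $b_J$ be bounded by $1$, and supported on good ideals with norms in $(X_1,2X_1]$ and $(X_2,2X_2]$ respectively. For every test function $f$ of mean zero on $\mathcal Y$,
\[
\sum_{I,J}a_Ib_Jf(\Lambda_{IJ})\ll_\eta X_1^{1+\eps}X_2^{1-1/1440}.
\]
\end{proposition}

\begin{proof}
We may assume that $X_2$ is large. Put $Z=X_2^{1/720}$. In this proof, $\lesssim$ means $\ll$ up to a factor $X_1^\eps$.

\emph{Reductions.} Each $N(IJ)$ has fewer than some $j=O_\eta(1)$ prime factors in $[Z,2Z]$. Divide the primes in that interval into $j$ sets of nearly equal size. Then $N(IJ)$ is prime to all members of at least one set. By inclusion and exclusion, we may assume that all $N(I)$ and $N(J)$ are prime to a fixed set of $\gg Z/\log Z$ primes in $[Z,2Z]$.

Expand $f$ into cuspidal Hecke eigenforms and unitary Eisenstein series, of all weights. There is no constant term. The coefficients decay rapidly in the spectral parameter and the weight. The forms and their derivatives are bounded by $\hgt^{1/2}$ times a polynomial in these parameters (see \cite{Iwaniec}). So it suffices to prove the bound, uniformly, with $f$ replaced by a function $\varphi$ satisfying
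\[
T_n\varphi=\theta(n)\varphi,\qquad|\theta(p)|\le2p^{3/4},\qquad|\partial\varphi|\le\hgt^{1/2}.
\]
Here $\partial$ runs over a fixed basis of the left-invariant differential operators of order at most two, including the identity.

\emph{Amplification.} Since $\theta(p^2)=\theta(p)^2-p-1$, one of $\ell=p$ and $\ell=p^2$ satisfies $|\theta(\ell)|\ge\sqrt\ell/2$. From our set of primes we thus obtain a set $\mathcal L$ of $\gg Z/\log Z$ such numbers $\ell$. We may take them all of size $\ell\asymp Z_1$, where $Z_1$ is $Z$ or $Z^2$.

For $c\in\PP^1(\ZZ/n)$, write $\ZZ^2(c)=\{s\in\ZZ^2:s\cdot c\equiv0\bmod n\}$. For good $J$ of norm $n$, we identify $\PP^1(\OO/J)$ with $\PP^1(\ZZ/n)$.

Let $\Lambda\subset\Lambda_I$ have cyclic quotient of order $\ell\in\mathcal L$. Choose a positively oriented reduced basis $x_\Lambda=(x_1,x_2)$ with $x_2$ shortest, and let $g_\Lambda$ be the matrix with these rows. The ideal $\Lambda\OO$ lies between $\ell I$ and $I$, so it agrees with $I$ at the primes dividing $J$. Consequently
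\[
\Lambda\cap IJ=\ZZ^2(x_\Lambda\bmod J)\,g_\Lambda,
\]
where $x_\Lambda$ is viewed in $\PP^1(K)$. Similarly $\Lambda_{IJ}$ has index $N(J)$ in $\Lambda_I$, and this index is prime to $\ell$. So the lattices $\Lambda\cap IJ$ are exactly those occurring in $T_\ell\varphi(\Lambda_{IJ})$. Averaging over $\ell$, we find
\begin{equation}\label{eq:amplified}
\sum_{I,J}a_Ib_J\varphi(\Lambda_{IJ})=\sum_\Lambda u(\Lambda)\sum_Jb_J\,\varphi\bigl(\ZZ^2(x_\Lambda\bmod J)g_\Lambda\bigr),\qquad u(\Lambda)=\frac{a_I}{|\mathcal L|\theta(\ell)}.
\end{equation}
The lattice $\Lambda$ determines $\ell$ and $I$, because $L/\Lambda$ is cyclic of order $\ell N(I)$.

The points $x_\Lambda\in\PP^1(K)$ are distinct. If two coincide, then $\Lambda'=\xi\Lambda$ for some $\xi\in K$ preserving the plane $\QQ L$. Since $K$ is cubic, this forces $\xi\in\QQ$. Both quotients of $L$ are cyclic, so $\xi=\pm1$.

\emph{Sizes.} Group the lattices $\Lambda$ by the ideal class of $\Lambda\OO$ and by the dyadic ranges $N(\Lambda\OO)\asymp X'$ and $\hgt(\Lambda)\asymp H\ge1$. There are $O(\log^2X_1)$ groups, and we fix one. We have $X_1\ll X'\ll X_1Z_1^3$.

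Up to a positive scalar, $g_\Lambda=g_H\omega_\Lambda$, where $g_H=\diag(H^{1/2},H^{-1/2})$ and $\omega_\Lambda$ lies in a fixed compact set $\Omega\subset\SL(2,\RR)$. Multiply $x_\Lambda$ by an element of $K$ that carries $\Lambda\OO$ to a fixed class representative $\fa$, and whose conjugates all have size $\asymp X'^{-1/3}$. Every embedding of $K$ is nonzero on $L$, and $\Omega$ is compact. So the resulting set $\mathcal E$ satisfies \eqref{eq:size}, with
\[
S_1=(X_1Z_1H)^{1/2}X'^{-1/3},\qquad S_2=(X_1Z_1/H)^{1/2}X'^{-1/3}.
\]
In particular $X_1Z^{-6}\ll W\ll X_1Z^6$.

To count the lattices, write $x_2=jx_0$ with $x_0$ primitive in $\Lambda_I$, so that $j\mid\ell$. Given $\ell$ and $j$, there are $O(X_1Z_1/(Hj^2))$ choices for $x_0\in L$. There are then $\lesssim1$ choices for $I$, and at most $j$ for $\Lambda$. Therefore
\begin{equation}\label{eq:unorm}
|\mathcal E|\lesssim|\mathcal L|X_1Z_1/H,\qquad\|u\|_2^2\lesssim X_1/(HZ).
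\end{equation}

If $S_2\ge W^{1/12}$, we use the second bound of lemma \ref{lem:sieve}. Otherwise $H>W^{1/6}$, so $|\mathcal E|\lesssim X_1^{5/6}Z^4$, and we use the first. In both cases the dual form of the lemma gives, for $\Phi_\fb\in\mathcal H_\fb$ and $Y\le2X_2$,
\begin{equation}\label{eq:dual}
\sum_{x\in\mathcal E}\Bigl|\sum_{N(\fb)\le Y}\Phi_\fb(x)\Bigr|^2\lesssim\bigl(Y^2+X_1Z^6+YX_1^{119/120}Z^6\bigr)\sum_\fb\|\Phi_\fb\|^2.
\end{equation}

\emph{Application of the large sieve.} Put
\[
\Theta(x,\omega)=\sum_Jb_J\varphi\bigl(\ZZ^2(x\bmod J)g_H\omega\bigr).
\]
Let $\Omega'$ be a compact neighbourhood of $\Omega$. By the inequalities of Cauchy and Sobolev, the square of the contribution of our group to \eqref{eq:amplified} is
\begin{equation}\label{eq:sobolev}
\ll\|u\|_2^2\sum_\partial\int_{\Omega'}\sum_{x\in\mathcal E}|\partial\Theta(x,\omega)|^2\,d\omega.
\end{equation}
Fix $\partial$ and $\omega$, and put $g=g_H\omega$. For good $J$ of norm $n$, let $\varphi_J(c)=(\partial\varphi)(\ZZ^2(c)g)$, a function on $\PP^1(\OO/J)$.

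We first bound its norm. A shortest vector of $\ZZ^2(c)g$ has squared length $O(n)$. It equals $jx_0$, with $j\mid n$ and $x_0$ primitive in $\ZZ^2g$. Each pair $(j,x_0)$ arises from at most $j$ values of $c$. Thus
\[
\|\varphi_J\|^2\le\frac1n\sum_c\hgt(\ZZ^2(c)g)\le\sum_{j\mid n}\frac1j\sum_{\substack{x_0\ \mathrm{primitive}\\|x_0|^2\ll n}}\frac1{|x_0|^{2}}\lesssim H.
\]
The last step uses that only one pair $\pm x_0$ can have length less than $1$, and that there are $O(z^2)$ primitive vectors of length at most $z$ when $z\ge1$.

Let $\fb\mid J$, and put $n'=N(J/\fb)$. The average of $\varphi_J$ over the fibres of reduction modulo $\fb$ is $\theta(n')\psi(J/\fb)^{-1}\varphi_\fb$, since $\partial\varphi$ has the same Hecke eigenvalues as $\varphi$. So the $\mathcal H_\fb$-component of $\varphi_J$ has norm $\lesssim n'^{-1/4}H^{1/2}$. Summing over $J$, we obtain
\[
\partial\Theta=\sum_{N(\fb)\le2X_2}\Phi_\fb,\qquad\Phi_\fb\in\mathcal H_\fb,\qquad\|\Phi_\fb\|\lesssim(X_2/N(\fb))^{3/4}H^{1/2}.
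\]
Apply \eqref{eq:dual} to each dyadic range $N(\fb)\asymp Y$. By \eqref{eq:unorm}, the expression \eqref{eq:sobolev} is
\begin{align*}
&\lesssim\frac{X_1}{Z}\max_{1\le Y\le2X_2}X_2^{3/2}Y^{-1/2}\bigl(Y^2+X_1Z^6+YX_1^{119/120}Z^6\bigr)\\
&\ll(X_1X_2)^2\Bigl(\frac{X_2}{X_1Z}+\frac{Z^5}{X_2^{1/2}}+\frac{Z^5}{X_1^{1/120}}\Bigr)\ll\frac{(X_1X_2)^2}{Z}.
\end{align*}
Taking square roots and summing over the groups proves the proposition.
\end{proof}

\subsection{Summing over primes}

Put $c(I)=\chi(I)f(\Lambda_I)$ for good $I$, and $c(I)=0$ otherwise. Let $U=X^\eta$, where $\eta$ is a small absolute constant. By Vaughan's identity for ideals (compare \cite[Chapter 13]{IK}) and partial summation, it suffices to save a power of $X$ in the sums
\[
\Sigma_1=\sum_{N(J)\le U^2}\ \max_{X'\le X}\Bigl|\sum_{\substack{J\mid I\\N(I)\le X'}}c(I)\Bigr|,\qquad
\Sigma_2=\sum_{\substack{N(I),N(J)>U\\N(IJ)\le X}}a_Ib_Jc(IJ),
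\]
for arbitrary coefficients $a_I,b_J\ll X^\eps$.

In $\Sigma_1$, we may assume that $J$ is good. We view $I$ as a primitive ideal of $R$ whose norm is squarefree and prime to $\disc F$. Detect squarefreeness by a M\"obius sum over $j$ with $j^2\mid N(I)$. The terms with $j>U^3$ contribute $O(X^{1+\eps}U^{-3})$ for each $J$.

For $j\le U^3$, all the remaining conditions on $I$ depend only on $\gamma_I$ modulo $j^2N(J)|\disc F|\ll U^8$. Proposition \ref{prop:count} applies, and its main term vanishes because $f$ has mean zero. Hence
\[
\Sigma_1\ll X^{1+\eps}U^{-1}+U^{69}X^{1-\delta}.
\]
This saves a power if $\eta$ is small enough.

In $\Sigma_2$, only good $I$ and $J$ with coprime norms occur, and for these $c(IJ)=\chi(I)\chi(J)f(\Lambda_{IJ})$. Detect coprimality by a M\"obius sum over $j\mid(N(I),N(J))$. Since $f$ is bounded, the terms with $j>U^{1/2880}$ contribute $O(X^{1+\eps}U^{-1/2880})$.

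For each smaller $j$, divide the norms into dyadic ranges. Remove the condition $N(IJ)\le X$ by Perron's formula, at the cost of a logarithm. Then apply proposition \ref{prop:bilinear}, with the larger range as $X_1$. This gives
\[
\Sigma_2\ll X^{1+\eps}U^{-1/2880},
\]
and completes the proof of theorem \ref{thm:primes}.

\begin{thebibliography}{99}

\bibitem{CIS} J.~B. Conrey, H. Iwaniec, and K. Soundararajan. Asymptotic large sieve. arXiv:1105.1176.

\bibitem{DFI93} W. Duke, J.~B. Friedlander, and H. Iwaniec. Bounds for automorphic $L$-functions. \emph{Invent. Math.}, 112:1--8, 1993.

\bibitem{DFI95} W. Duke, J.~B. Friedlander, and H. Iwaniec. Equidistribution of roots of a quadratic congruence to prime moduli. \emph{Ann. of Math. (2)}, 141:423--441, 1995.

\bibitem{DFI97} W. Duke, J.~B. Friedlander, and H. Iwaniec. Bilinear forms with Kloosterman fractions. \emph{Invent. Math.}, 128:23--43, 1997.

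\bibitem{DRS} W. Duke, Z. Rudnick, and P. Sarnak. Density of integer points on affine homogeneous varieties. \emph{Duke Math. J.}, 71:143--179, 1993.

\bibitem{EMSS} M. Einsiedler, S. Mozes, N. Shah, and U. Shapira. Equidistribution of primitive rational points on expanding horospheres. \emph{Compos. Math.}, 152:667--692, 2016.

\bibitem{EM} A. Eskin and C. McMullen. Mixing, counting, and equidistribution in Lie groups. \emph{Duke Math. J.}, 71:181--209, 1993.

\bibitem{GN} A. Gorodnik and A. Nevo. Counting lattice points. \emph{J. Reine Angew. Math.}, 663:127--176, 2012.

\bibitem{HB} D.~R. Heath-Brown. Primes represented by $x^3+2y^3$. \emph{Acta Math.}, 186:1--84, 2001.

\bibitem{Hooley} C. Hooley. On the distribution of the roots of polynomial congruences. \emph{Mathematika}, 11:39--49, 1964.

\bibitem{HK} T. Horesh and Y. Karasik. Equidistribution of primitive vectors, and the shortest solutions to their GCD equations. arXiv:1903.01560.

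\bibitem{Iwaniec} H. Iwaniec. \emph{Spectral methods of automorphic forms}. Amer. Math. Soc., second edition, 2002.

\bibitem{IK} H. Iwaniec and E. Kowalski. \emph{Analytic number theory}. Amer. Math. Soc., 2004.

\bibitem{IS} H. Iwaniec and P. Sarnak. $L^\infty$ norms of eigenfunctions of arithmetic surfaces. \emph{Ann. of Math. (2)}, 141:301--320, 1995.

\bibitem{Kim} H.~H. Kim. Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$. With appendices by D. Ramakrishnan and by H.~H. Kim and P. Sarnak. \emph{J. Amer. Math. Soc.}, 16:139--183, 2003.

\bibitem{KS} E. Kowalski and K. Soundararajan. Equidistribution from the Chinese remainder theorem. \emph{Adv. Math.}, 385:107776, 2021.

\bibitem{Lachand} A. Lachand. Fonctions arithm\'etiques et formes binaires irr\'eductibles de degr\'e $3$. arXiv:1408.2111.

\bibitem{Marklof} J. Marklof. Fine-scale statistics for the multidimensional Farey sequence. In \emph{Limit theorems in probability, statistics and number theory}, pages 49--57. Springer, 2013.

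\bibitem{Oh} H. Oh. Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants. \emph{Duke Math. J.}, 113:133--192, 2002.

\bibitem{Shiu} P. Shiu. A Brun--Titchmarsh theorem for multiplicative functions. \emph{J. Reine Angew. Math.}, 313:161--170, 1980.

\bibitem{Toth} \'A. T\'oth. Roots of quadratic congruences. \emph{Internat. Math. Res. Notices}, (14):719--739, 2000.

\bibitem{Welsh} M. Welsh. The distribution of intersections in $\SL(3,\ZZ)\backslash\SL(3,\RR)$ and lattices related to roots of cubic congruences. arXiv:2509.00898.

\bibitem{Wirsing} E. Wirsing. Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen. \emph{Math. Ann.}, 143:75--102, 1961.

\bibitem{Young} M.~P. Young. The large sieve for self-dual Eisenstein series of varying levels. arXiv:2208.03358.

\end{thebibliography}

\end{document}
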